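\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\hf}{{[f]}}
\newcommand{\nc}{{\Box}}
\newcommand{\ps}{{\Diamond}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\All}{\mathtt{All}}
\newcommand{\Keep}{\mathtt{Keep}}
\newcommand{\Persist}{\mathtt{Persist}}

\begin{document}
\title{A short proof that Dynamic Topological Logic\\ is not finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em Dynamic topological logic} ($\mathcal{DTL}$) describes the iteration of a
continuous map on a topological space. Its language $\mathsf L$ has modalities for
closure, `next' and `henceforth', and is extended to a language $\mathsf L^\ast$ by
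the tangled closure operator.

Fern\'andez-Duque proved that the valid formulas of a language between $\mathsf L$
and $\mathsf L^\ast$ are never finitely axiomatizable, even over a calculus with
continuity axioms of bounded arity. His proof combines partial bisimulations with his
completeness theorem for $\mathsf L^\ast$.

We give a short, self-contained proof which uses neither. It also shows that there is
no axiomatization with finitely many propositional variables.
\end{abstract}

\section{Introduction}

In 2005 Kremer and Mints \cite{kmints} proposed a calculus $\mathsf{KM}$ for Dynamic
Topological Logic and conjectured that it was complete. Fern\'andez-Duque \cite{nonfin}
refuted this in a strong form. He had obtained a complete system $\mathsf{DTL}^\ast$
for the extended language $\mathsf L^\ast$ \cite{dtlaxiom}, with a continuity axiom for
each arity of the tangled closure. Write $\mathsf{DTL}^k$ for the subsystem in which
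that arity is at most $k$. The main theorem of \cite{nonfin} says that, in any language
between $\mathsf L$ and $\mathsf L^\ast$, no finite set of valid axioms makes
$\mathsf{DTL}^k$ complete.

His proof has three parts. A formula is derived in $\mathsf{DTL}^{k+1}$. It is then
separated from $\mathsf{DTL}^k$ by models whose points are compared, depth by depth,
using tangled partial bisimulations. Finally, the completeness theorem, which is the
main result of a separate paper, places an arbitrary valid axiom in some
$\mathsf{DTL}^k$.

We replace the first part by a semantic argument of a few lines, and the other two by
the following ideas.

\begin{enumerate}
\item {\em An extremal point controls `henceforth'.} The models of \cite{nonfin} have a
long cycle, arranged so that each orbit passes through a look-alike of every point. We
instead send a rectangular grid to a single point, chosen to satisfy as few of the
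relevant `henceforth' formulas as possible. These formulas are then constant on the
grid, and no bisimulations are needed.

\item {\em The countermodel can be repaired for each axiom.} Our map is discontinuous
only on one cluster of $n$ points. An axiom with $m$ variables, where $2^m<n$, cannot
distinguish all of their images. We may then redirect the map to a continuous one
without the axiom noticing. Hence the axiom holds because it is valid, and no
completeness theorem is needed.
\end{enumerate}

The resulting statement, Theorem \ref{main}, contains that of \cite{nonfin}. It also
excludes infinite axiomatizations with a bounded number of variables, a strengthening
we have not found in the literature.

\subsection{Previous work on $\mathcal{DTL}$}

The logic without `henceforth' is due to Artemov, Davoren and Nerode \cite{arte}, and
the full logic to Kremer and Mints \cite{kmints}. The latter is undecidable
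\cite{konev} but recursively enumerable \cite{nondet}. The tangled closure goes back to
Dawar and Otto \cite{do}. More recently, Fern\'andez-Duque and Montacute
\cite{untangled} found a finite axiomatization for a version of the logic over
scattered spaces, and Vooijs and Fern\'andez-Duque \cite{alex} showed that the logic of
Alexandrov spaces is recursively enumerable. None of these results is used below.

The closest work is \cite{nonfin}, which contains the only earlier proof known to us,
and we keep several of its ideas. These are the use of discontinuous models; a `head'
cluster mapped into a chain of clusters, each of which omits one variable and which
disappear one at a time; and moving substitutions to the leaves of a derivation. Our
formulas $\Persist^n$ are simplified versions of its formulas $\mathtt{Trouble}^n$.

The use of the pigeonhole principle against axioms with few variables is classical; see
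Maksimova, Skvortsov and Shehtman \cite{mss}. Choosing points that are extremal for a
finite set of formulas is familiar from transitive modal logic, as in Fine \cite{fine}.
The argument that few nested `next' operators cannot measure a long repetition is
standard in temporal logic; see Wolper \cite{wolper}.

\subsection{Layout of the paper}

Sections \ref{topre}--\ref{theax} fix the definitions and check the routine facts we
need about them. Section \ref{secflat} introduces flat sets, which take the place of
bisimulations, and Section \ref{formulas} gives the valid formulas $\Persist^n$.
Section \ref{secinc} builds the countermodels and proves the main theorem.

\section{Topologies and preorders}\label{topre}

We write $\overline A$ for the closure of a subset $A$ of a topological space. We shall
use two elementary facts: $U\cap\overline A\subseteq\overline{U\cap A}$ when $U$ is
open, and $f(\overline A)\subseteq\overline{f(A)}$ when $f$ is continuous.

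As in \cite{nonfin}, a preorder $\peq$ carries the topology whose open sets are the
downward closed sets. Thus $x\in\overline A$ if and only if $y\peq x$ for some
$y\in A$, and the continuous maps are the monotone ones. A {\em cluster} is an
equivalence class of the relation `$x\peq y$ and $y\peq x$'. All our finite spaces are
given by preorders, and $[a,b]$ denotes an interval of integers.

\section{The tangled closure}\label{sectan}

\begin{definition}
A family $\mathcal S$ of subsets of a space is {\em tangled in} a set $E$ if
$E\subseteq\overline{A\cap E}$ for all $A\in\mathcal S$. The union of all such $E$ is
the {\em tangled closure} $\mathcal S^\ast$.
\end{definition}

In particular, $\{A\}^\ast=\overline A$. For finite spaces we have the following
well-known description.

\begin{lemm}\label{cluster}
In a finite preorder, $x\in\mathcal S^\ast$ if and only if some cluster $K$, all of
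whose points are $\peq x$, meets every member of $\mathcal S$. In particular,
$\mathcal S^\ast$ is upward closed.
\end{lemm}

\begin{proof}
Given such a $K$, the family is tangled in $K\cup\{x\}$. Conversely, suppose it is
tangled in $E\ni x$, and take $y\peq x$ minimal in $E$. Each $A\in\mathcal S$ has a
point of $E$ below $y$, and by minimality that point is in the cluster of $y$.
\end{proof}

\section{Dynamic Topological Logic}\label{basic}

Formulas of $\mathsf L^\ast$ are generated from countably many variables by $\neg$,
$\wedge$, the unary modalities $f$ and $\hf$, and the formation of $\ps\Delta$ from a
finite set of formulas $\Delta$. We abbreviate $\ps\{\varphi\}$ by $\ps\varphi$ and
$\neg\ps\neg$ by $\nc$. In the sublanguage $\mathsf L$, the operator $\ps$ is applied
to singletons only. The result of applying a substitution $\sigma$ to $\varphi$ is
written $\varphi^\sigma$.

\begin{definition}
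A {\em weak model} $\mathfrak X$ consists of a topological space $|\mathfrak X|$, an
arbitrary map $f\colon|\mathfrak X|\to|\mathfrak X|$, and a set
$\val q\subseteq|\mathfrak X|$ for each variable $q$. The Booleans are interpreted as
usual, and
\[
\val{f\varphi}=f^{-1}\val\varphi,\qquad
\val{\hf\varphi}=\bigcap_{t\geq0}f^{-t}\val\varphi,\qquad
\val{\ps\Delta}=\{\val\delta:\delta\in\Delta\}^\ast.
\]
It is a {\em model} if $f$ is continuous.
\end{definition}

We write $\mathfrak X\models\varphi$ if $\val\varphi=|\mathfrak X|$. A formula is
{\em valid} if this holds for all models, and {\em weakly valid} if it holds for all
weak models. Both notions are closed under substitution. The set of valid formulas in a
language $\lambda\subseteq\mathsf L^\ast$ is denoted $\mathcal{DTL}[\lambda]$; thus
$\mathcal{DTL}=\mathcal{DTL}[\mathsf L]$ and
$\mathcal{DTL}^\ast=\mathcal{DTL}[\mathsf L^\ast]$.

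Two points {\em agree} on a formula if both satisfy it or neither does. By Lemma
\ref{cluster}, restricting a finite weak model to an open, $f$-invariant subset does
not change the formulas true at the points of that subset. We shall use this without
comment.

\section{The axiomatization}\label{theax}

Throughout, the rules of inference are modus ponens, substitution, and necessitation
for $\nc$, $f$ and $\hf$. The axioms of $\mathsf{DTL}^0$ are the tautologies, those of
$\mathsf{S4}$ for $\nc$, those of linear temporal logic for $f$ and $\hf$, and, for
each finite set $P$ of variables,
\begin{align*}
\mathsf{Fix}_\ps&:\quad \ps P\to\textstyle\bigwedge_{q\in P}\ps(q\wedge\ps P),\\
\mathsf{Ind}_\ps&:\quad
\nc\textstyle\bigwedge_{q\in P}(p\to\ps(q\wedge p))\to(p\to\ps P).
\end{align*}
For $k\geq1$, the system $\mathsf{DTL}^k$ has the additional axiom
\[
\mathsf{Cont}^k:\quad\ps\{fp_1,\dots,fp_k\}\to f\ps\{p_1,\dots,p_k\}.
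\]
We identify each system with its set of theorems and put
$\mathsf{DTL}^k[\lambda]=\mathsf{DTL}^k\cap\lambda$. The calculus $\mathsf{KM}$ is
contained in $\mathsf{DTL}^1$. The main theorem requires only the following soundness
property of these systems.

\begin{lemm}\label{sound}
The axioms of $\mathsf{DTL}^0$ are weakly valid, and $\mathsf{Cont}^k$ is valid.
\end{lemm}

\begin{proof}
The $\mathsf{S4}$ and temporal axioms are clear. If $\{\val q:q\in P\}$ is tangled in
$E$, then $E\subseteq\val{\ps P}$, so $E\subseteq\overline{\val q\cap\val{\ps P}}$ for
$q\in P$; this gives $\mathsf{Fix}_\ps$. If the conjunction in $\mathsf{Ind}_\ps$ holds
on an open set $U$, then the same family is tangled in $U\cap\val p$; this gives
$\mathsf{Ind}_\ps$. Finally, if $f$ is continuous and the sets $f^{-1}\val{p_i}$ are
tangled in $E$, then the sets $\val{p_i}$ are tangled in $f(E)$.
\end{proof}

Substitution need not preserve truth in a given weak model. The next observation
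deals with this.

\begin{lemm}\label{finite}
If $\varphi$ is derivable from a set of axioms $\Phi$, then there is a finite set
$\Theta$ of substitution instances of members of $\Phi$ such that, for every weak model
$\mathfrak X$, $\mathfrak X\models\Theta$ implies $\mathfrak X\models\varphi$.
\end{lemm}

\begin{proof}
Consider derivations that start from instances of $\Phi$ and use only modus ponens and
necessitation. Applying a substitution to each line of such a derivation gives another
one. By induction, $\varphi$ therefore has such a derivation. Let $\Theta$ be the set
of instances used, and note that the two remaining kinds of rule preserve truth at all
points of $\mathfrak X$.
\end{proof}

\section{Flat sets}\label{secflat}

By Lemma \ref{finite}, only finitely many formulas will matter at any one time. We
shall look for sets of points on which these formulas behave propositionally. In what
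follows, $\Gamma$ always denotes a finite set of formulas closed under subformulas.

\begin{definition}
A set $S$ of points of a weak model is {\em $\Gamma$-flat} if
\begin{enumerate}
\item all points of $S$ agree on the formulas in $\Gamma$ of the form $\ps\Delta$ or
$\hf\psi$, and
\item whenever $f\psi\in\Gamma$, the formula $f\psi\leftrightarrow\psi$ holds
throughout $S$.
\end{enumerate}
\end{definition}

\begin{lemm}\label{flat}
Let $S$ be $\Gamma$-flat and $\alpha^\sigma\in\Gamma$. If $x,y\in S$ agree on
$q^\sigma$ for every variable $q$ of $\alpha$, then they agree on $\alpha^\sigma$.
\end{lemm}

\begin{proof}
Use induction on $\alpha$. Variables and Booleans are immediate, and the cases
$\ps\Delta$ and $\hf\beta$ are the first clause of the definition. The second clause
reduces the case $f\beta$ to the induction hypothesis for $\beta$.
\end{proof}

Taking $\sigma$ to be the identity, we see that points of $S$ which satisfy the same
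variables agree on all of $\Gamma$.

\section{Persistence formulas}\label{formulas}

We now give the formulas of $\mathsf L$ that will escape any proposed axiomatization.

\begin{definition}
For $n\geq2$, let
\begin{align*}
\All^n&=\textstyle\bigwedge_{i=1}^n\ps p_i,\\
\Keep^n&=\All^n\to\textstyle\bigwedge_{i=1}^n(p_i\to fp_i),\\
\Persist^n&=\nc(\All^n\wedge\hf\Keep^n)\to\hf\All^n.
\end{align*}
\end{definition}

We think of $p_1,\dots,p_n$ as {\em colors}. Then $\All^n$ says that every color is in
sight, and $\Keep^n$ says that a point with every color in sight keeps its own color
for one more step.

\begin{prop}\label{valid}
$\Persist^n$ is valid.
\end{prop}

\begin{proof}
Suppose that $\All^n\wedge\hf\Keep^n$ holds on an open subset $U$ of a model. Put
$A_i=U\cap\val{p_i}$. Since $U$ is open and $U\subseteq\overline{\val{p_i}}$, we have
$U\subseteq\overline{A_i}$.

Assume that $f^t(A_i)\subseteq\val{p_i}$ for all $i$, as is the case for $t=0$. By
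continuity, $f^t(U)\subseteq\overline{f^t(A_i)}\subseteq\overline{\val{p_i}}$, so
$\All^n$ holds on $f^t(U)$. As $\Keep^n$ holds there too, we get
$f^{t+1}(A_i)\subseteq\val{p_i}$ for all $i$. By induction, $\All^n$ holds on $f^t(U)$
for every $t$.
\end{proof}

\section{Incompleteness of finite-variable fragments}\label{secinc}

Fix $n\geq 2$ and $\Gamma$, and drop the superscript $n$ from our formulas. A point
{\em has color $i$} if $p_i$ is the only variable true at it. Our countermodel consists
of a continuous body $\mathfrak B$ and one extra cluster. We begin with the body.

\begin{lemm}\label{body}
There are a finite model $\mathfrak B\models\Keep$ and a $\Gamma$-flat set
$S\subseteq|\mathfrak B|$ such that
\begin{enumerate}
\item every point of $S$ has a color and refutes $\hf\All$, and
\item for each $j\in[1,n]$, there is a set $K_j\subseteq S$, contained in a single
cluster, which has points of all colors other than $j$.
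\end{enumerate}
\end{lemm}

\begin{proof}
Consider all pairs $\langle\mathfrak Z,z\rangle$, where $\mathfrak Z$ is a finite model
with $\mathfrak Z\models\Keep$ and $z\in|\mathfrak Z|$. One such pair is given by a
single point at which every variable is false. Choose a pair for which the number of
formulas $\hf\psi\in\Gamma$ true at $z$ is least.

Let $d=\#\Gamma$ and $H=d+(d+1)n$. We obtain $\mathfrak B$ by adding to $\mathfrak Z$ a
disjoint grid
\[
G=[0,H]\times[d+1,H]\times[1,n],
\]
whose points are incomparable with those of $\mathfrak Z$. We call $t$ the {\em time}
and $h$ the {\em level} of $(t,h,i)$. On $G$ we stipulate that
\begin{itemize}
\item $(t,h,i)\peq(t',h',i')$ if and only if $t=t'$ and $h\leq h'$;
\item $f(t,h,i)=(t+1,h,i)$ for $t<H$, and $f(H,h,i)=z$;
\item $(t,h,i)$ has color $i$ if $t\leq h$ and $h\not\equiv i\pmod n$, and satisfies no
variable otherwise.
\end{itemize}
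Thus each level omits one color, and the levels go blank from the bottom up (Figure
\ref{grid}). The map $f$ is monotone, so $\mathfrak B$ is a finite model.

\begin{figure}[ht]
\[
\begin{array}{c|cccc}
 & t\leq4 & t=5 & t=6 & t=7\\\hline
h=6 & \{1,2\} & \{1,2\} & \{1,2\} & \varnothing\\
h=5 & \{1,3\} & \{1,3\} & \varnothing & \varnothing\\
h=4 & \{2,3\} & \varnothing & \varnothing & \varnothing
\end{array}
\]
\caption{The colors in the clusters on the three lowest levels of $G$, for $n=d=3$. A
point sees its own cluster and those beneath it, and $f$ moves it one time step to the
right.}\label{grid}
\end{figure}

\medskip\noindent{\em Step 1: $\mathfrak B\models\Keep$.}
The formula $\All$ fails at each point $(h,h,i)$, since all colored points below it are
on level $h$, which omits a color. So if $(t,h,i)$ is colored and satisfies $\All$,
then $t<h$, and its image $(t+1,h,i)$ has the same color. Hence $\Keep$ holds on $G$,
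as well as on $\mathfrak Z$. Note also that $\hf\All$ fails at $(0,h,i)$, whose orbit
contains $(h,h,i)$.

\medskip\noindent{\em Step 2: all points of $G$ agree on each $\hf\psi\in\Gamma$.}
The orbit of any $x\in G$ contains $z$, so each such formula true at $x$ is true at
$z$. By Step 1, $\langle\mathfrak B,x\rangle$ is one of the pairs we considered. By
minimality, $x$ and $z$ satisfy exactly the same formulas $\hf\psi\in\Gamma$.

\medskip\noindent{\em Step 3: if $f\chi\in\Gamma$, then $f\chi\leftrightarrow\chi$
holds at time $0$.}
Let $r(\psi)$ be the nesting depth of the connective $f$ in $\psi$, so that $r(\psi)<d$
for $\psi\in\Gamma$. We claim that, for all $\psi\in\Gamma$ and all $h,i$,
\begin{center}
the points $(t,h,i)$ with $0\leq t\leq d-r(\psi)$ agree on $\psi$.
\end{center}
We use induction on $\psi$. For variables the claim holds because $t\leq d<h$, and the
Boolean cases are immediate. The case $\ps\Delta$ follows from Lemma \ref{cluster},
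since the preorder is the same at all times. The case of $\hf$ is Step 2. For
$\psi=f\chi$, apply the induction hypothesis at the times
$t+1\leq d-r(\psi)+1=d-r(\chi)$. This proves the claim. In particular, $(0,h,i)$ and
its image $(1,h,i)$ agree on every $\chi\in\Gamma$.

\medskip\noindent{\em Step 4: the choice of $S$.}
By Lemma \ref{cluster}, the set of formulas $\ps\Delta\in\Gamma$ true at $(0,h,i)$
depends only on $h$ and increases with $h$. Hence it changes at most $d$ times. The
levels split into $d+1$ blocks of $n$ consecutive levels, so this set is constant on
some block $J$. Let $S$ consist of the colored points $(0,h,i)$ with $h\in J$. Then $S$
is $\Gamma$-flat, by the choice of $J$ and Steps 2 and 3. The first condition of the
lemma holds by Step 1. For the second, let $K_j$ be the part of $S$ on the level
$h\in J$ with $h\equiv j\pmod n$.
\end{proof}

Since $n\geq2$, every color occurs in $S$. We now attach the extra cluster.

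\begin{definition}
For each $i\in[1,n]$, choose $y_i\in S$ of color $i$. The weak model
$\mathfrak D=\mathfrak D(n,\Gamma)$ is obtained from $\mathfrak B$ by adding a cluster
$C=\{c_1,\dots,c_n\}$, incomparable with all other points, where $c_i$ has color $i$
and $f(c_i)=y_i$.
\end{definition}

\begin{lemm}\label{refute}
$\mathfrak D\not\models\Persist^n$.
\end{lemm}

\begin{proof}
The map $f$ preserves the colors of the points of $C$, so $\Keep$ holds on all of
$\mathfrak D$. Thus $\All\wedge\hf\Keep$ holds on the open set $C$. But $\hf\All$ fails
at $y_1$, and hence at $c_1$.
\end{proof}

Nevertheless, an axiom with few variables cannot detect that $f$ is discontinuous.

\begin{lemm}\label{repair}
Suppose that $\theta$ is true throughout every finite model and has at most $m$
variables, where $2^m<n$. If $\theta^\sigma\in\Gamma$, then
$\mathfrak D\models\theta^\sigma$.
\end{lemm}

\begin{proof}
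For $x,y\in S$, write $x\sim y$ if they agree on $\alpha^\sigma$ for every subformula
$\alpha$ of $\theta$. By Lemma \ref{flat}, points of the same color are equivalent, and
there are at most $2^m$ equivalence classes. Hence $y_j\sim y_{j'}$ for some
$j\neq j'$. It follows that for {\em every} $i\in[1,n]$ there is $y_i'\in K_j$ with
$y_i'\sim y_i$: take a point of color $i$ if $i\neq j$, and one of color $j'$ if $i=j$.

Define $\mathfrak D'$ on the same preorder as $\mathfrak D$ by
\[
f'(c_i)=y_i',\qquad f'(x)=f(x)\ \text{ for }x\in|\mathfrak B|,\qquad
\val q_{\mathfrak D'}=\val{q^\sigma}_{\mathfrak D}.
\]
Since $f'$ sends $C$ into a single cluster, it is monotone. Thus $\mathfrak D'$ is a
finite model, and $\mathfrak D'\models\theta$. It remains to show that
\[
\val\alpha_{\mathfrak D'}=\val{\alpha^\sigma}_{\mathfrak D}
\]
for every subformula $\alpha$ of $\theta$, which we do by induction.

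Variables are immediate, as are the Booleans and $\ps$, because the space has not
changed. For the temporal cases, note that for any $x$ the points $f(x)$ and $f'(x)$
are equal or $\sim$-equivalent. So in $\mathfrak D$ they agree on the $\sigma$-instance
of each subformula of $\theta$. This settles the case $\alpha=f\beta$.

Finally, let $\alpha=\hf\beta$. As $f'(x)\in|\mathfrak B|$, the $f'$-orbit of $x$
consists of $x$ followed by the $f$-orbit of $f'(x)$. By the induction hypothesis,
$x\in\val{\hf\beta}_{\mathfrak D'}$ if and only if
\[
x\in\val{\beta^\sigma}_{\mathfrak D}\quad\text{and}\quad
f'(x)\in\val{\hf\beta^\sigma}_{\mathfrak D}.
\]
We may replace $f'(x)$ by $f(x)$ here, and the condition then says that
$x\in\val{\hf\beta^\sigma}_{\mathfrak D}$.
\end{proof}

Putting the last two lemmas together gives the following.

\begin{prop}\label{underivable}
Let $\Phi_m\subseteq\mathsf L^\ast$ consist of all weakly valid formulas, together with
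all formulas that have at most $m$ variables and are true throughout every finite
model. If $n>2^m$, then $\Persist^n$ is not derivable from $\Phi_m$.
\end{prop}

\begin{proof}
Suppose that it is. Take $\Theta$ as in Lemma \ref{finite}, let $\Gamma$ be its closure
under subformulas, and put $\mathfrak D=\mathfrak D(n,\Gamma)$. Each member of $\Theta$
is weakly valid or is covered by Lemma \ref{repair}, so $\mathfrak D\models\Theta$.
Hence $\mathfrak D\models\Persist^n$, contrary to Lemma \ref{refute}.
\end{proof}

We are ready for the main result. Say that $\Psi\subseteq\mathcal{DTL}[\lambda]$
{\em axiomatizes $\mathcal{DTL}[\lambda]$ over $\mathsf{DTL}^k[\lambda]$} if every
member of $\mathcal{DTL}[\lambda]$ is derivable from
$\mathsf{DTL}^k[\lambda]\cup\Psi$. We allow derivations to pass through all of
$\mathsf L^\ast$, which only strengthens the theorem.

\begin{theorem}\label{main}
Let $\mathsf L\subseteq\lambda\subseteq\mathsf L^\ast$ and $k<\omega$. No set of
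formulas with a bounded number of variables axiomatizes $\mathcal{DTL}[\lambda]$ over
$\mathsf{DTL}^k[\lambda]$. In particular, $\mathcal{DTL}[\lambda]$ is not finitely
axiomatizable over $\mathsf{DTL}^k[\lambda]$.
\end{theorem}

\begin{proof}
Let $\Psi$ be a set of valid formulas, each with at most $m$ variables; we may assume
that $m\geq k$. Then $\Phi_m$ contains $\Psi$ and, by Lemma \ref{sound}, all axioms of
$\mathsf{DTL}^k$. By Proposition \ref{underivable}, $\Persist^{2^m+1}$ is not derivable
from $\mathsf{DTL}^k[\lambda]\cup\Psi$. Yet it belongs to $\mathsf L\subseteq\lambda$,
and it is valid by Proposition \ref{valid}.
\end{proof}

Taking $\lambda$ to be $\mathsf L$ or $\mathsf L^\ast$, we obtain:

\begin{cor}
Neither $\mathcal{DTL}$ nor $\mathcal{DTL}^\ast$ has an axiomatization with finitely
many variables, let alone a finite one. The calculus $\mathsf{KM}$ is incomplete.
\end{cor}

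\section{Concluding remarks}

On the way to its main theorem, \cite{nonfin} shows that the systems $\mathsf{DTL}^k$
increase strictly in strength, even over $\mathsf L$. We did not need this, but the
same models yield it. The derivation below is adapted from \cite{nonfin}.

\begin{prop}
For $n\geq2$, $\Persist^n$ belongs to $\mathsf{DTL}^n$ but not to
$\mathsf{DTL}^{n-1}$.
\end{prop}

\begin{proof}
Let $\beta$ be the antecedent of $\Persist^n$, and put $\alpha_i=p_i\wedge\hf\Keep$ and
$\rho=\ps\{\alpha_1,\dots,\alpha_n\}$. In $\mathsf{S4}$ we have
$\beta\to\ps(\alpha_i\wedge\beta)$, so $\mathsf{Ind}_\ps$ gives $\beta\to\rho$. By
$\mathsf{Fix}_\ps$ we have $\rho\to\ps(\alpha_i\wedge\rho)$, and thus $\rho\to\All$.
Unfolding $\hf\Keep$ now gives $\alpha_i\wedge\rho\to f\alpha_i$, and so
$\rho\to\ps(f\alpha_i\wedge\rho)$. From $\mathsf{Ind}_\ps$ and $\mathsf{Cont}^n$ we get
$\rho\to f\rho$. Temporal induction gives $\rho\to\hf\rho$, whence $\beta\to\hf\All$.

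For the second claim, by Lemmas \ref{sound}, \ref{finite} and \ref{refute} it is enough
to check that $\mathfrak D(n,\Gamma)$ satisfies each instance
$\ps\{f\delta:\delta\in\Delta\}\to f\ps\Delta$ in $\Gamma$ with $\#\Delta<n$. The
instance holds on the model $\mathfrak B$. If its antecedent holds at $c\in C$, choose
for each $\delta\in\Delta$ a point $y_i$ satisfying $\delta$. Some color $j$ is not
used. By Lemma \ref{flat}, each $\delta$ holds somewhere in $K_j$, so $\ps\Delta$ holds
on $K_j$. By flatness it holds at $f(c)$.
\end{proof}

Finally, Proposition \ref{underivable} asks only that the axioms hold in finite models,
whereas $\Persist^n$ holds in all models. So the proof of Theorem \ref{main} applies
unchanged to the logic of any class of dynamical systems that contains the finite ones.
For example, the logic of Alexandrov spaces studied in \cite{alex} has no axiomatization
with finitely many variables under the rules of Section \ref{theax}.

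\end{document}
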